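\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Random Brownian paths and incompressible walks:\\ a short proof from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kjos-Hanssen and Szabados proved that a continuous function is a Martin-L\"of random Brownian path if and only if, for all large $n$, it lies within $O(n^{-1/2}\log n)$ of an incompressible $n$-step walk. Their proof quotes the Koml\'os--Major--Tusn\'ady theorem for one direction and Asarin's theorem for the other. We give a short proof that quotes neither. Its main part is an elementary proof of the Koml\'os--Major--Tusn\'ady inequality for simple random walk. This rests on one formula for the ratio of consecutive hypergeometric probabilities, a union bound and a geometric series. All constants are explicit.
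\end{abstract}

\section{Introduction}

Give $C[0,1]$ the supremum norm and Wiener measure $\P$. A \emph{rational ball} is an open ball of rational radius whose centre is a polygonal function with rational vertices. A set is \emph{effectively open} if it is the union of a computably enumerable (c.e.) family of rational balls. A function $w$ is \emph{Martin-L\"of random} if $w\notin\bigcap_k U_k$ whenever the sets $U_k$ are uniformly effectively open and $\P(U_k)\le 2^{-k}$.

For $x\in\{\pm1\}^n$, let $\ell_x$ be the polygonal function with $\ell_x(k/n)=(x_1+\dots+x_k)/\sqrt n$ for $0\le k\le n$, and let $K(x)$ be the prefix-free Kolmogorov complexity of $x$. Logarithms are natural unless marked otherwise. Put
\[
r_n=\frac{112\log n}{\sqrt n}.
\]

\begin{thm}\label{main}
For $w\in C[0,1]$ the following are equivalent.
\begin{enumerate}
\item[(a)] $w$ is Martin-L\"of random.
\item[(b)] For all large $n$, some $x\in\{\pm1\}^n$ has $\|\ell_x-w\|\le r_n$ and $K(x)\ge n$.
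\item[(c)] There are constants $b,c$ such that, for all large $n$, some $x\in\{\pm1\}^n$ has $\|\ell_x-w\|\le c\log n/\sqrt n$ and $K(x)\ge n-b$.
\item[(d)] There are a constant $b$ and a computable sequence $\rho_n\to0$ such that, for all large $n$, some $x\in\{\pm1\}^n$ has $\|\ell_x-w\|\le\rho_n$ and $K(x)\ge n-b$.
\end{enumerate}
\end{thm}

The equivalence of (a) and (c) is the main theorem of Kjos-Hanssen and Szabados \cite[Theorem 3.2]{KS}. Conditions (b) and (d) record what the proof gives at no extra cost. The difficulty lies in the following case of the Koml\'os--Major--Tusn\'ady (KMT) theorem \cite{KMT}, which we prove in full. Throughout, walks are extended to real times by linear interpolation.

\begin{thm}\label{kmt}
For each $n\ge8$, a simple random walk $S$ and a standard Brownian motion $B$ can be defined on one probability space so that
\[
\P\Big(\max_{0\le t\le n}|S(t)-B(t)|>84\log n+14y\Big)\le e^{-y}\qquad\text{for all }y\ge0 .
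\]
\end{thm}

\subsection*{Previous proofs}

Asarin obtained the characterization with the rate $n^{-1/10}$ in \cite{AP}, and with the rate $O(n^{-1/6}\log n)$ in his dissertation (see \cite{KS}). The only proof I know of for the rate $n^{-1/2}\log n$ is that of \cite{KS}. A complete version of it consists of \cite{KS}, Asarin's theorem, and a proof of KMT for simple random walk. The most accessible proofs of the latter that I know are these.

\begin{itemize}
\item Lawler and Trujillo Ferreras \cite[Section 6]{LT} treat bridges by the dyadic method of KMT. They prove a conditional exponential moment bound for the midpoint coupling and a local Gaussian bound for the midpoint. They then run an induction on exponential moments of the maximal error.
\item Chatterjee \cite{Ch} proves a coupling theorem for Stein coefficients using the Schauder--Tychonoff theorem. He applies it separately to binomial and hypergeometric laws, and also finishes by an induction on exponential moments.
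\item Krishnapur \cite{Kr} simplifies the one-dimensional couplings. He compares $n$ steps with $4n$ steps, by estimating binomial coefficients or by coupling Markov chains, and passes to a limit. For the path he keeps Chatterjee's induction.
\end{itemize}

\subsection*{What is new}

The contribution is the proof. We keep the dyadic quantile construction of KMT and simplify its analysis in three ways.

\begin{enumerate}
\item \emph{No local or tail asymptotics.} The midpoint law and the normal law are both symmetric, so each has half of its mass on either side of $0$. Their tails can therefore be compared from ratios of consecutive probabilities alone. We never estimate a normalizing constant, and we use neither Stirling's formula, nor a limit theorem, nor Stein's method.
\item \emph{No induction on exponential moments.} The comparison gives an error $O(1+(\log n)^{3/2}/\sqrt m)$ simultaneously for all dyadic blocks of length $m\ge C\log n$. We can thus add up the \emph{worst} errors of the successive scales. The dependence between scales plays no role.
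\item \emph{No coupling of the endpoints.} We run both processes up to a time $N\ge n^2$ and leave their endpoints independent. One lemma, about exact midpoints, then covers every $n$.
\end{enumerate}

Several ingredients have precedents. Carter and Pollard \cite{CP} proved a cubic error bound for the symmetric binomial law, using beta integrals and Stirling's formula; Lemma~\ref{mid} is a hypergeometric relative of it. Monotone ratios of binomial probabilities are used in \cite{Kr}. Lemma~\ref{cross} is the classical single-crossing criterion for stochastic order (cf.\ \cite{KN}). The deduction of (a)$\Rightarrow$(b) from a coupling is that of \cite{KS}, phrased as a Solovay test. The converse goes back to \cite{AP}; we derive it from the same coupling.

Section~\ref{sharp}, which is not needed for Theorem~\ref{main}, records that the rate is optimal.

\subsection*{Facts assumed}

We use the following textbook facts.
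\begin{enumerate}
\item[(F1)] If $Y$ is $N(0,m)$ or a sum of $m$ independent fair signs, then $\P(|Y|>\lambda\sqrt m)\le2e^{-\lambda^2/2}$.
\item[(F2)] The midpoint displacements of Brownian motion over dyadic intervals are independent, and the displacement over an interval of length $m$ is $N(0,m/4)$ (L\'evy's construction). On such an interval, the path deviates from its chord by more than $y$ with probability at most $2e^{-2y^2/m}$ (reflection principle).
\item[(F3)] We have $\sum_x2^{-K(x)}\le1$, and the relation $K(x)<n$ is c.e. If a c.e.\ family of pairs $(l_i,x_i)$ satisfies $\sum_i2^{-l_i}\le1$, then $K(x_i)\le l_i+O(1)$ (Kraft--Chaitin; see \cite[Section 2.2]{Nies}).
\end{enumerate}

\section{One midpoint}

\begin{lem}\label{cross}
Let $(\alpha_j)_{j\ge0}$ and $(\beta_j)_{j\ge0}$ be nonnegative, with $\sum\alpha_j\le\sum\beta_j<\infty$. Suppose that $\alpha_j\le\beta_j$ implies $\alpha_{j+1}\le\beta_{j+1}$. Then $\sum_{j\ge k}\alpha_j\le\sum_{j\ge k}\beta_j$ for every $k$.
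\end{lem}

\begin{proof}
If $\alpha_k\le\beta_k$, compare term by term. Otherwise $\alpha_j>\beta_j$ for all $j<k$; subtract these terms from the totals.
\end{proof}

Let $m$ be even, and condition a simple random walk on $S(m)=s$. It then has $a_\pm=(m\pm s)/2$ steps equal to $\pm1$. The midpoint displacement $S(m/2)-s/2$ equals $d$ exactly when the first half contains $(a_++d)/2$ of the up steps and $(a_--d)/2$ of the down steps. So its law is
\[
p(d)=\binom{a_+}{(a_++d)/2}\binom{a_-}{(a_--d)/2}\bigg/\binom{m}{m/2},
\qquad |d|\le\min(a_+,a_-),\quad d\equiv a_\pm\ (\mathrm{mod}\ 2).
\]
Note that $p(-d)=p(d)$. Let $Z$ be standard normal, with distribution function $\Phi$, and put
\[
Q_{m,s}(z)=\min\Big\{d:\ \sum_{d'\le d}p(d')\ge\Phi(z)\Big\}.
\]
Then $Q_{m,s}(Z)$ has law $p$. The function $Q_{m,s}$ is nondecreasing, and it is odd outside a finite set.

\begin{lem}\label{mid}
Let $\lambda\ge4$ and $\eps=e^{-\lambda^2/2}$. If $m\ge4\lambda^2$ and $|s|\le\lambda\sqrt m$, then
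\[
\P\Big(\Big|Q_{m,s}(Z)-\frac{\sqrt m}{2}Z\Big|>5+\frac{2\lambda^3}{\sqrt m}\Big)\le\frac{m\eps}{2}.
\]
\end{lem}

\begin{proof}
Write $D=Q_{m,s}(Z)$, $J=\lceil D/2\rceil$ and $p_j=\P(J=j)$. Put
\[
M=m+2,\qquad \delta=\frac{4\lambda^2}{M}<1,\qquad h=\frac4{\sqrt M},\qquad H=\frac h{1-\delta},\qquad R=\Big\lfloor\frac\lambda h\Big\rfloor .
\]
We shall trap $J$ between $Z/H$ and $Z/h$, up to additive constants.

\medskip\noindent\emph{Step 1: ratios.}
For $j\ge0$ we have $p_j=p(u-1)$ and $p_{j+1}=p(u+1)$, where $u=2j+1$ if $a_+$ is even and $u=2j$ if $a_+$ is odd. If $|s|+2u\ge M$, then $p_{j+1}=0$. Otherwise $u+1\le\min(a_+,a_-)$ by parity, so both probabilities are positive, and cancelling factorials gives
\[
\log\frac{p_j}{p_{j+1}}
=\log\frac{(a_++1+u)(a_-+1+u)}{(a_++1-u)(a_-+1-u)}
=\int_{-u}^{u}\frac{4M\,dt}{M^2-(s+2t)^2}.
\]
(The integrand equals $\frac1{a_++1+t}+\frac1{a_-+1-t}$.) The integrand is at least $4/M=h^2/4$. If $j<R$, then $u<2R\le\lambda\sqrt M/2$, so $|s|+2u\le2\lambda\sqrt M=M\sqrt\delta<M$, and the integrand is at most $h^2/(4(1-\delta))\le H^2/4$. Hence
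\begin{equation}\label{pr}
p_{j+1}\le e^{-h^2j}\,p_j\quad(j\ge0),\qquad\qquad
p_{j+1}\ge e^{-H^2(j+1/2)}\,p_j\quad(0\le j<R).
\end{equation}
For $\eta>0$ let $q_j(\eta)=\P(j\eta\le Z<(j+1)\eta)$. The normal density satisfies $\varphi(z+\eta)=e^{-\eta z-\eta^2/2}\varphi(z)$. Integrating over $[j\eta,(j+1)\eta]$ gives
\begin{equation}\label{qr}
e^{-\eta^2(j+3/2)}\,q_j(\eta)\le q_{j+1}(\eta)\le e^{-\eta^2(j+1/2)}\,q_j(\eta).
\end{equation}

\noindent\emph{Step 2: tails.}
By symmetry, $\P(J\ge2)\le\frac12\le\P(J\ge0)$ and $\sum_{j\ge0}q_j(\eta)=\frac12$. So by \eqref{pr} and \eqref{qr}, Lemma~\ref{cross} applies to both of the pairs
\[
(\alpha_j,\beta_j)=\big(p_{j+2},\ q_j(h)\big)\qquad\text{and}\qquad(\alpha_j,\beta_j)=\big(q_j(H)\mathbf 1_{j\le R},\ p_j\big).
\]
Since $(R+1)H>\lambda$ and $\P(Z>\lambda)\le\eps$, we obtain, for all integers $k\ge0$,
\begin{equation}\label{tails}
\P(J\ge k+2)\le\P(Z\ge kh),\qquad\qquad \P(Z\ge kH)\le\P(J\ge k)+\eps .
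\end{equation}

\noindent\emph{Step 3: quantiles.}
As $J$ is a nondecreasing function of $Z$, any two of the events in \eqref{tails} are nested. Therefore $\P(J\ge k+2,\ Z<kh)=0$ and $\P(Z\ge kH,\ J<k)\le\eps$. We use the second bound for $k=0,\dots,R$. It follows that, outside an event of probability at most $(R+2)\eps$, the inequality $Z\ge0$ implies
\[
Z\le\lambda\qquad\text{and}\qquad\lfloor Z/H\rfloor\le J\le\lfloor Z/h\rfloor+2 .
\]
Since $2J-1\le D\le2J$, we then have $(1-\delta)\frac{\sqrt M}2Z-3\le D\le\frac{\sqrt M}2Z+4$, and so
\[
\Big|D-\frac{\sqrt m}2Z\Big|\le4+\frac{\delta\lambda\sqrt M}2+\frac{\lambda(\sqrt M-\sqrt m)}2\le4+\frac{2\lambda^3}{\sqrt m}+\frac14 .
\]
The case $Z\le0$ is symmetric. Finally $2(R+2)\le M/4+4\le m/2$, because $m\ge64$.
\end{proof}

\section{The whole path: proof of Theorem~\ref{kmt}}

Let $N$ be the power of two with $n^2\le N<2n^2$. A \emph{block} is an interval $I=[im,(i+1)m]\subseteq[0,N]$, where $i$ is an integer and $m\ge2$ is a power of two. For a function $f$ on $[0,N]$, let $f^{(m)}$ be its linear interpolation between the multiples of $m$, and let $\Delta_If$ be the value of $f-f^{(m)}$ at the midpoint of $I$. On $I$, the graph of $f^{(m/2)}-f^{(m)}$ is a tent of height $\Delta_If$. Thus
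\begin{equation}\label{tent}
\|f^{(m/2)}-f^{(m)}\|=\max_{|I|=m}|\Delta_If| .
\end{equation}

\medskip\noindent\emph{Construction.}
Take a Brownian motion $B$. By (F2), the variables $Z_I=2\Delta_IB/\sqrt{|I|}$ are independent standard normals. Let $S(0)=0$, and let $S(N)$ be a sum of $N$ fair signs independent of $B$. For $m=N,N/2,\dots,2$ in turn, define $S$ at the midpoint of each block $I$ of length $m$ by
\[
\Delta_IS=Q_{m,s_I}(Z_I),
\]
where $s_I$ is the increment of $S$ over $I$, which is already defined. The variables $Z_I$ with $|I|=m$ are independent of everything used earlier. So, given the values of $S$ at the multiples of $m$, the new midpoints are independent and have the conditional laws they have in a simple random walk. Hence $S$ is a simple random walk on $[0,N]$.

\medskip\noindent\emph{Union bound.}
Put $\lambda^2=4\log N+2y$ and $\eps=e^{-\lambda^2/2}=N^{-2}e^{-y}$. Since $N\ge64$, we have $\lambda\ge4$. Let $m_0$ be the largest block length that is less than $4\lambda^2$, and let $E=S-B$. Consider the following three statements.
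\begin{enumerate}
\item[(i)] $|E(N)|\le2\lambda\sqrt N$.
\item[(ii)] $|\Delta_IE|\le5+2\lambda^3/\sqrt{|I|}$ for every block with $|I|>m_0$.
\item[(iii)] $\|B-B^{(m_0)}\|\le\lambda^2$.
\end{enumerate}
By (F1), (i) fails with probability at most $4\eps$. For a block of length $m>m_0$, the variables $s_I$ and $Z_I$ are independent. So by (F1) and Lemma~\ref{mid}, the bound in (ii) fails with probability at most $2\eps+m\eps/2\le m\eps$. This is at most $N\eps$ for each block length. By (F2), (iii) fails with probability at most $(N/m_0)\cdot2e^{-2\lambda^4/m_0}\le N\eps$. The total failure probability is at most
\[
(4+N\log_2N+N)\,\eps\le N^2\eps=e^{-y}.
\]

\noindent\emph{Geometric series.}
Assume (i)--(iii), and write
\[
E=E^{(N)}+\sum_{m>m_0}\big(E^{(m/2)}-E^{(m)}\big)+\big(S-S^{(m_0)}\big)-\big(B-B^{(m_0)}\big),
\]
where $m$ runs over block lengths. The first term is the linear function $tE(N)/N$. On $[0,n]$ its absolute value is at most $2\lambda n/\sqrt N\le2\lambda\le\lambda^2/2$. Every $m$ in the sum is at least $4\lambda^2$, so by \eqref{tent} the norm of the sum is at most
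\[
\sum_{m>m_0}\Big(5+\frac{2\lambda^3}{\sqrt m}\Big)\le5\log_2N+\lambda^2\sum_{i\ge0}2^{-i/2}\le5\log_2N+\frac72\lambda^2 .
\]
A $1$-Lipschitz function deviates from a chord by at most half the length of the interval, so the third term has norm at most $m_0/2\le2\lambda^2$. The fourth has norm at most $\lambda^2$. Altogether, on $[0,n]$,
\[
|E|\le5\log_2N+7\lambda^2\le36\log N+14y\le84\log n+14y,
\]
because $N<2n^2\le n^{7/3}$. \qed

\section{Proof of Theorem~\ref{main}}

Take $y=2\log n$ in Theorem~\ref{kmt}. Let $X$ be the string of the first $n$ steps of $S$, and let $W(t)=B(nt)/\sqrt n$. For each $n\ge8$ this gives a uniform $X\in\{\pm1\}^n$ and a Brownian path $W\in C[0,1]$ with
\begin{equation}\label{couple}
\P\big(\|\ell_X-W\|>r_n\big)\le n^{-2}.
\end{equation}
The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate; for the second, round $c$ up to an integer.

\subsection*{(a) implies (b)}

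For $n\ge8$ let
\[
G_n=\big\{v\in C[0,1]:\ \text{every }x\in\{\pm1\}^n\text{ has }\|\ell_x-v\|>r_n\text{ or }K(x)<n\big\}.
\]
These sets are uniformly effectively open. Indeed, $G_n$ is the union of the rational balls, with centre $g$ and radius $\sigma$, such that every $x\in\{\pm1\}^n$ has $\|\ell_x-g\|>r_n+\sigma$ or $K(x)<n$; and this condition is c.e. By \eqref{couple},
\[
\P(G_n)\le n^{-2}+\P(K(X)<n)\le n^{-2}+\sum_{|x|=n}2^{-K(x)} .
\]
So $\sum_n\P(G_n)\le2$ by (F3). Let $U_k$ be the set of functions that lie in at least $2^{k+1}$ of the $G_n$. The $U_k$ are uniformly effectively open, and $\P(U_k)\le2^{-k}$ by Markov's inequality. A Martin-L\"of random $w$ therefore lies in only finitely many $G_n$, which is (b).

\subsection*{(d) implies (a)}

Let $\rho_n\to0$ be computable, and suppose that $w$ is not random. Then $w\in\bigcap_{k\ge0}U_k$ for some uniformly effectively open sets with $\P(U_k)\le4^{-k}$. We shall cut $U_k$ into layers by depth, and compress the walks of one length in each layer.

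By searching, choose a computable increasing sequence of integers $n_j\ge2^{j+3}$ with $\rho_{n_j}<2^{-j}$ and $r_{n_j}<2^{-j}$. Enumerate the balls that make up $U_k$, with centres $g_{k,i}$ and radii $\sigma_{k,i}$ for $i\ge0$, and define
\[
F_k(v)=\sup_{i\ge0}\ \min\big\{2^{-k-i},\ (\sigma_{k,i}-\|v-g_{k,i}\|)^+\big\}.
\]
This function is $1$-Lipschitz, is at most $2^{-k}$, and is positive exactly on $U_k$. Since the $i$th term is at most $2^{-i}$, the number $F_k(\ell_x)$ is computable uniformly in $k$ and $x$. Hence the sets
\[
A_{k,j}=\big\{x\in\{\pm1\}^{n_j}:\ 2<2^jF_k(\ell_x)<7\big\}\qquad(j\ge k)
\]
are uniformly c.e. By \eqref{couple} and the Lipschitz property,
\[
2^{-n_j}|A_{k,j}|\le\P\big(1<2^jF_k(W)<8\big)+n_j^{-2}.
\]
The inequalities $1<2^jF_k(W)<8$ hold for at most three values of $j$, and for none if $W\notin U_k$. Therefore
\[
\sum_{j\ge k}2^{-n_j}|A_{k,j}|\le3\cdot4^{-k}+\sum_{j\ge k}n_j^{-2}\le4^{1-k}.
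\]
The pairs $(n_j-k+3,\,x)$ with $j\ge k\ge0$ and $x\in A_{k,j}$ thus have total weight at most $\sum_k2^{k-3}4^{1-k}=1$. By (F3) there is a constant $C$ with
\[
K(x)\le n_j-k+C\qquad\text{whenever }j\ge k\text{ and }x\in A_{k,j}.
\]

Now fix any $k$. Since $0<F_k(w)\le2^{-k}$, there is a $j\ge k$ with $3<2^jF_k(w)\le6$. Every $x\in\{\pm1\}^{n_j}$ with $\|\ell_x-w\|\le\rho_{n_j}$ then lies in $A_{k,j}$, and so has $K(x)\le n_j-k+C$. As $k$ is arbitrary and $n_j\ge k$, condition (d) fails for this sequence $\rho_n$ and every $b$. \qed

\section{The rate is optimal}\label{sharp}

Kjos-Hanssen and Szabados showed that the rate cannot be lowered to $\frac12\sqrt{(\log n)/n}$, and asked whether some rate $o(\log n/\sqrt n)$ is possible \cite[Question 5.1]{KS}. It is not. As in the classical lower bound for strong approximation \cite{Ba,ER}, it suffices to look at increments over about $\log n$ steps.

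\begin{prop}
If $w$ is Martin-L\"of random, then for all large $n$ every $x\in\{\pm1\}^n$ satisfies $\|\ell_x-w\|\ge\log n/(5\sqrt n)$.
\end{prop}

\begin{proof}
For $n\ge8$ let $\tau=(\log n)/(2n)$. Let $V_n$ be the set of $v$ such that $v(i\tau)-v((i-1)\tau)<0.9\log n/\sqrt n$ for all integers $1\le i\le1/\tau$. These sets are uniformly effectively open. Under Wiener measure the increments are independent, and each violates its inequality with probability
\[
\P\big(Z\ge0.9\sqrt{2\log n}\big)\ge\varphi\big(0.9\sqrt{2\log n}+1\big)=n^{-0.81-o(1)}.
\]
So $\P(V_n)\le\exp(-n^{0.19-o(1)})$, which is summable. As in the proof of (a)$\Rightarrow$(b), $w\notin V_n$ for all large $n$. Thus $w$ rises by at least $0.9\log n/\sqrt n$ on some interval of length $\tau$. On that interval $\ell_x$ rises by at most $\tau\sqrt n=0.5\log n/\sqrt n$. At one of the two endpoints, the functions differ by at least $0.2\log n/\sqrt n$.
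\end{proof}

\end{document}
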